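\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}
\newcommand{\vv}[1]{\boldsymbol{#1}}

\begin{document}
\sloppy
\begin{center}
{\LARGE\bf Absorbed photon exchange in the spin asymmetries of
proton-proton elastic scattering}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Coulomb-hadron parts of the analyzing power $A_N$ and of the double spin
correlation $A_{NN}$ are expressed through the non-flip hadron amplitude over
the whole diffraction region. The eikonal representation is used, but no model
of the hadron eikonal. At the diffraction dip for $\sqrt s\simeq40$ GeV,
absorption is shown to reverse the sign of both the single-flip and the
double-flip electromagnetic amplitude, so the usual formula with a common
Coulomb phase gives these contributions with the wrong sign. At small $|t|$
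absorption produces an odderon-like term $\re r_2\simeq-3\times10^{-4}$, as
large as the present experimental errors. A sum rule relates the first moment
of $A_N\,d\sigma/dt$ to the inelastic overlap function.
\end{abstract}

\section{Introduction}

Spin asymmetries in elastic $pp$ scattering are measured in order to find the
hadron spin-flip amplitudes. Photon exchange also flips the spin, and its
contribution has to be subtracted first. It matters most at very small
$|t|=q^2$, where it is singular, and at the diffraction dip, where the hadron
amplitude nearly vanishes.

The standard starting point is the eikonal representation with additive hadron
and photon phases,
\begin{equation}
M(\vv q)=\frac{i}{4\pi}\int d^2b\;e^{-i\vv q\cdot\vv b}
\left[1-e^{i(\chi^h+\chi^\gamma)}\right],
\label{eik}
\end{equation}
where $\chi^h$ and $\chi^\gamma$ are matrices in the spins of the two protons.
We assume (\ref{eik}) throughout. In applications it is usually replaced by the
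prescription \cite{BGL,BKLST}
\begin{equation}
\phi_i=\phi_i^h+\phi_i^{em}e^{i\delta},\qquad i=1,\dots,5,
\label{add}
\end{equation}
with the one-photon helicity amplitudes $\phi_i^{em}$ and a common phase
$\delta=O(\alpha)$.

In \cite{GKS} Goloskokov, Kuleshov and Selyugin predicted $A_N$ and $A_{NN}$ at
the HERA-N energy $\sqrt s=40$ GeV in a meson-cloud model. They stressed that
the deep minimum at this energy enhances Coulomb-hadron interference, an effect
considered at lower energies in \cite{BS}. In \cite{NSS} the interference parts
of both asymmetries at the dip were calculated from (\ref{add}) with a complex
$\delta$. Recent global descriptions of the data also use the five one-photon
amplitudes with a common phase \cite{HEGS}.

In \cite{KK} Kopeliovich and Krelina pointed out that (\ref{add}) misses the
absorption of $\phi_5^{em}$. They treated small $|t|$ and neglected the
double-flip amplitudes. In \cite{P21} Poblaguev found that this effect shifts
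the single-flip parameter $\re r_5$ by about $0.003$. In proton-gold scattering
the absorbed single-flip amplitude is known to pass through zero \cite{P25}.
For the double-flip parameter $r_2$, the estimate in \cite{P19} gives no
absorptive shift of the real part.

Here we extend the idea of \cite{KK} to the double-flip amplitudes and to the
$pp$ dip. There absorption is larger than the term that it corrects, as we show
by explicit inequalities. All numbers below follow by substitution into the
closed formulas given in the text.

\section{The eikonal of the Coulomb-hadron interaction with spin}

Let $\hat z$ be the beam direction and $\vv n=\hat z\times\hat q$. We neglect
$m^2/s$ and $t/s$ and write
\begin{equation}
M=M_0+iM_1(\sigma_{1n}+\sigma_{2n})+M_N\sigma_{1n}\sigma_{2n}
+M_S\sigma_{1q}\sigma_{2q}+M_L\sigma_{1z}\sigma_{2z}.
\end{equation}
The helicity amplitudes of \cite{BKLST} are given by $\phi_1+\phi_3=2sM_0$,
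$\phi_3-\phi_1=2sM_L$, $\phi_2-\phi_4=2sM_N$, $\phi_2+\phi_4=2sM_S$ and
$\phi_5=-sM_1$. Hence
\begin{align}
d\sigma/dt&=4\pi\left(|M_0|^2+2|M_1|^2+|M_N|^2+|M_S|^2+|M_L|^2\right),\nonumber\\
A_N\,d\sigma/dt&=8\pi\im\left[(M_0+M_N)M_1^*\right],\label{obs}\\
A_{NN}\,d\sigma/dt&=8\pi\left[\re(M_0^*M_N-M_S^*M_L)+|M_1|^2\right].\nonumber
\end{align}
Put $\vv\eta_j=\vv\sigma_j\times\hat z$, so that
$\vv\eta_j\cdot\vv q=q\sigma_{jn}$, and $\lambda=\kappa/2m$ with
$\kappa=\mu-1=1.793$. The one-photon amplitudes \cite{BGL,BKLST} combine into
\begin{equation}
M^B(\vv q)=-\frac{\alpha}{q^2}\,
(F_1-i\lambda F_2\,\vv\eta_1\cdot\vv q)(F_1-i\lambda F_2\,\vv\eta_2\cdot\vv q),
\label{born}
\end{equation}
and $4\pi M^B$ is the Fourier transform of $\chi^\gamma$. We set $x=q^2$,
$P_0=F_1^2$, $P_1=F_1F_2$, $P_2=F_2^2$ and take the dipole Sachs form factors:
\begin{equation}
P_2(x)=\frac{1}{(1+x/\Lambda^2)^4(1+\tau)^2},\qquad
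P_1=(1+\mu\tau)P_2,
\label{ff}
\end{equation}
where $\tau=x/4m^2$ and $\Lambda^2=0.71$ GeV$^2$.

Let $\chi_0^h$ be the spin-independent hadron eikonal and
$\Gamma=1-e^{i\chi_0^h}$. The Fourier transform of $\Gamma$ is $4\pi f$, where
$f=-iM_0^h$. By the photon-induced amplitude $M^\gamma$ we mean the term of
(\ref{eik}) that is of first order in $\alpha$, exact in $\chi_0^h$, and of
zeroth order in the spin-dependent part of $\chi^h$. The hadron spin amplitudes
are to be added to it. Mixed terms carry both a factor $\alpha$ and a hadron
spin coupling. From (\ref{eik}),
\begin{equation}
M^\gamma(\vv q)=\frac1{4\pi}\int d^2b\,e^{-i\vv q\cdot\vv b}(1-\Gamma)\chi^\gamma
=M^B(\vv q)-\frac1\pi\int d^2l\,f(|\vv q-\vv l|)\,M^B(\vv l).
\label{conv}
\end{equation}
The non-flip part of the last integral is the familiar Coulomb phase term. The
spin-dependent parts are infrared finite. If $\theta$ is the angle between
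$\vv l$ and $\vv q$, then
$\vv\eta_j\cdot\vv l=l(\sigma_{jn}\cos\theta-\sigma_{jq}\sin\theta)$, and the
terms odd in $\theta$ integrate to zero. Therefore $M_L^\gamma=0$ and
\begin{equation}
M_1^\gamma=\frac{\alpha\lambda}{q}W_1,\qquad
M_N^\gamma=\alpha\lambda^2W_N,\qquad M_S^\gamma=\alpha\lambda^2W_S,
\end{equation}
with $W_1=P_1-C_1$, $W_N=P_2-C_N$, $W_S=-C_S$ and
\begin{align}
C_1&=\frac1\pi\int d^2l\,f(|\vv q-\vv l|)\,\frac{q\cos\theta}{l}\,P_1(l^2),\nonumber\\
C_N&=\frac1\pi\int d^2l\,f(|\vv q-\vv l|)\,\cos^2\theta\,P_2(l^2),\label{C}\\
C_S&=\frac1\pi\int d^2l\,f(|\vv q-\vv l|)\,\sin^2\theta\,P_2(l^2).\nonumber
\end{align}
To the same order in $\alpha$, the prescription (\ref{add}) amounts to
$C_1=C_N=C_S=0$, whether $\delta$ is real or complex.

The integrals (\ref{C}) are elementary when $f$ is $f_a(k)=ha\,e^{-ak^2}$, for
which $\Gamma(0)=h$, and $P_j$ is replaced by $e^{-\beta l^2}$. Put
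$c=a+\beta$, $g=a\beta/c$, $\vv l_0=a\vv q/c$ and $z=cl_0^2=(a-g)x$. Completing
the square,
\[
\frac1\pi f_a(|\vv q-\vv l|)\,e^{-\beta l^2}
=\frac{ha}{c}\,e^{-gx}\cdot\frac c\pi\,e^{-c(\vv l-\vv l_0)^2}.
\]
For averages over the last, normalized, factor the two-dimensional Gauss law
gives $\langle\vv l/l^2\rangle=\vv l_0(1-e^{-z})/l_0^2$. Differentiating this
with respect to $\vv l_0$ in the direction $\vv n$, we get
$\langle\sin^2\theta\rangle=(1-e^{-z})/2z$. Thus
\begin{equation}
C_1=h\,(e^{-gx}-e^{-ax}),\quad
C_S=h\,\frac{e^{-gx}-e^{-ax}}{2ax},\quad
C_N=\frac{ha}{a+\beta}\,e^{-gx}-C_S .
\label{gauss}
\end{equation}
Since $g<\beta$, the absorptive terms fall more slowly than the Born terms and
eventually exceed them. At the dip, however, neither $f$ nor $P_j$ is Gaussian.
We remove these two simplifications in turn.

For the hadron amplitude we assume only that, for some positive $h$, $a$ and
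$\epsilon$,
\begin{equation}
\re f(k)\ge f_a(k)-\epsilon\quad\mbox{for all }k,\qquad
\re f(k)\le f_a(k)+\epsilon\quad\mbox{for }k\ge q.
\label{hyp}
\end{equation}
The kernel of $C_N$ is positive and $\int_0^\infty P_2\,dx\le\Lambda^2/3$, so
\begin{equation}
\re C_N[f]\ge C_N[f_a]-\epsilon\Lambda^2/6.
\label{eN}
\end{equation}
In $C_1$ we integrate first over the direction of $\vv k=\vv q-\vv l$ and use
\[
\frac{q\cos\theta}{l}=\frac12+\frac{q^2-k^2}{2l^2}.
\]
For $k<q$ this is positive. For $k>q$ it increases with $l$ and has zero
angular mean, because the mean of $l^{-2}$ is $(k^2-q^2)^{-1}$. As $P_1$
decreases, its product with $P_1(l^2)$ then has a non-positive mean. The
averaged kernel thus has the sign of $q-k$, and (\ref{hyp}) gives
\begin{equation}
\re C_1[f]\ge C_1[f_a]-\frac{4\epsilon q}{\pi}\int_0^\infty P_1(l^2)\,dl
\ge C_1[f_a]-0.68\,\epsilon\Lambda q.
\label{e1}
\end{equation}
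The last step uses $(1+\mu\tau)/(1+\tau)^2\le\mu^2/4\kappa<1.088$ and
$\int_0^\infty(1+y^2)^{-4}dy=5\pi/32$.

Next, both functions (\ref{ff}) have the form $P(x)=\int d\nu(\beta)e^{-\beta x}$
with a probability measure $\nu$ on $\beta\ge0$. Indeed, this property holds
for $(1+x/\Lambda^2)^{-1}$, for $(1+\tau)^{-1}$ and for
\[
\frac{1+\mu\tau}{1+x/\Lambda^2}=\xi+\frac{1-\xi}{1+x/\Lambda^2},\qquad
\xi=\frac{\mu\Lambda^2}{4m^2}=0.56,
\]
and it is preserved under products. Fix a point $x_0$. The probability measure
$e^{-\beta x_0}d\nu/P(x_0)$ has the cumulants
$c_n=(-d/dx)^n\ln P\,|_{x_0}$. Its moments up to the third are reproduced by
two points $\beta_\pm=c_1+d_\pm$ with weights $w_\pm$, where
\begin{equation}
d_\pm=\frac{c_3}{2c_2}\pm\sqrt{\frac{c_3^2}{4c_2^2}+c_2},\qquad
w_\pm=\frac{\mp d_\mp}{d_+-d_-}.
\end{equation}
This is the two-point Gauss quadrature. As a function of $\beta$,
$e^{-\beta(x-x_0)}$ has a non-negative fourth derivative. It therefore lies
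above the cubic that is tangent to it at $\beta_+$ and $\beta_-$. Averaging
this inequality, we find for every $x\ge0$
\begin{equation}
P(x)\ge p_+e^{-\beta_+x}+p_-e^{-\beta_-x},\qquad
p_\pm=P(x_0)\,w_\pm e^{\beta_\pm x_0}.
\label{minor}
\end{equation}
In particular, $p_++p_-\le1$.

For $f=f_a$ the $\theta$ integrals in (\ref{C}) are positive; the one in $C_1$
is proportional to the Bessel function $I_1(2aql)$. We may therefore insert
(\ref{minor}) and apply (\ref{gauss}). With (\ref{eN}) and (\ref{e1}) this gives
our basic inequalities,
\begin{align}
\re W_1&\le P_1-h\sum_\pm p_\pm e^{-g_\pm x}+h\,e^{-ax}+0.68\,\epsilon\Lambda q,
\label{b1}\\
\re W_N&\le P_2-h\sum_\pm p_\pm\Bigl(\frac{a}{a+\beta_\pm}-\frac1{2ax}\Bigr)
e^{-g_\pm x}+\frac{\epsilon\Lambda^2}{6}.
\label{bN}
\end{align}
Here $g_\pm=a\beta_\pm/(a+\beta_\pm)$, and $p_\pm,\beta_\pm$ belong to $P_1$ in
(\ref{b1}) and to $P_2$ in (\ref{bN}).

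The representation (\ref{eik}) also implies a sum rule. We derive it to first
order in the spin-dependent eikonal and to all orders in the central one,
including its Coulomb part. Let $D_j(b)$ be the transverse density with Fourier
transform $P_j$, and let $u_j(b)$ be the regular solution of
$\nabla^2u_j=4\pi D_j$. By (\ref{born}),
\[
e^{i(\chi^h+\chi^\gamma)}
=S\left[1+i\chi_1\,(\vv\eta_1+\vv\eta_2)\cdot\hat b+\dots\right],
\]
where $S=e^{i\chi_0}$, $\chi_0=\chi_0^h+\alpha u_0$ and
$\chi_1=\chi_1^h-\alpha\lambda u_1'$. The omitted double-spin terms do not enter
$A_N$ at this order. The hadron eikonals are taken to be smooth and
exponentially decreasing, and they may be complex.

The field $\vv V=S(\chi_1+\lambda\chi_0')\hat b$ decreases exponentially, since
the $1/b$ tails of $u_0'$ and $u_1'$ cancel. The same cancellation underlies the
equality of flip and non-flip Coulomb corrections found in \cite{P26}. We have
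$S\chi_1\hat b=\vv V+i\lambda\nabla S$. With a tilde for the Fourier transform,
it follows that
\[
\vv qM_0=-\frac{1}{4\pi}\widetilde{\nabla S},\qquad
\hat qM_1=-\lambda\vv qM_0-\frac{i}{4\pi}\widetilde{\vv V}.
\]
The term proportional to $M_0$ drops out of $\im(M_0M_1^*)$. Parseval's formula
applies to the rest, because $\widetilde{\vv V}$ is bounded and the $1/q$
singularity of $\vv qM_0$ is integrable. So
\[
\Sigma\equiv\int_0^\infty d|t|\,\sqrt{|t|}\,A_N\frac{d\sigma}{dt}
=-2\re\int d^2b\;\vv V^*\!\cdot\nabla S=-2\re\int d^2b\;\chi_1^*S^*S',
\]
where we dropped the purely imaginary term $i\lambda|S\chi_0'|^2$. Now
$2\re(S^*S')=-G'$, where $G=1-|S|^2=2\re\Gamma-|\Gamma|^2$ is the inelastic
overlap function. An integration by parts gives
\begin{equation}
\Sigma=\frac{2\pi\alpha\kappa}{m}\int d^2b\;D_1(b)\,G(b)
-2\re\int d^2b\;\chi_1^{h*}S^*S' .
\label{sum}
\end{equation}
The first term, $\Sigma^\gamma$, contains neither the Coulomb phase nor the real
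part of the hadron eikonal. The density $D_1$ is a mixture of normalized
Gaussians, and unitarity requires $0\le G\le1$. Hence, at all high energies,
\begin{equation}
0\le\Sigma^\gamma\le2\pi\alpha\kappa/m=0.034\ {\rm mb\,GeV}.
\label{unit}
\end{equation}

At order $\alpha$ the prescription (\ref{add}) gives instead
$8\pi\alpha\lambda\int dx\,P_1\re f$. This is $\Sigma^\gamma$ with $2\re\Gamma$
in place of $G$. It is always too large, and for a large black disk it is twice
the limit (\ref{unit}). As a check, for Gaussians the excess found from
(\ref{gauss}) is $8\pi\alpha\lambda\int dx\,f_aC_1=4\pi\alpha\lambda h^2a/(a+2\beta)$,
which equals $4\pi\alpha\lambda\int d^2b\,D_1\Gamma^2$.

\section{The results at HERA-N energy}

We first compare the conditions (\ref{hyp}) with experiment. From here on GeV
units are used. In \cite{FGPPS} (Eq.~(3) and Table II) the ISR cross sections
were fitted from the optical point to beyond the dip. In our normalization the
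fits at $\sqrt s=31$ and $45$ GeV are
\begin{align}
f_{31}&=\frac{4.136\,e^{-1.95k^2}}{(1+k^2/0.99)^4}+0.03322\,e^{3.06i}e^{-1.06k^2},
\nonumber\\
f_{45}&=\frac{4.279\,e^{-2.135k^2}}{(1+k^2/0.912)^4}+0.02215\,e^{2.83i}e^{-0.92k^2}.
\label{fits}
\end{align}
Their real parts vanish at $k^2=1.42$ and $1.36$, respectively. We choose
\begin{equation}
a=6,\qquad h=2/3,\qquad\epsilon=3.5\times10^{-3},
\label{par}
\end{equation}
so that $f_a=4e^{-6k^2}$. The difference $\re f-f_a$ is shown in Table 1.

\begin{center}\small
\begin{tabular}{c|ccccccccc}
$k^2$&0&0.1&0.2&0.4&0.8&1.25&1.4&1.9&3\\ \hline
31 GeV&103&91&110&103&34&2.8&$-0.5$&$-3.1$&$-1.3$\\
45 GeV&258&65&41&48&19&0.5&$-1.5$&$-2.9$&$-1.3$
\end{tabular}\\[2mm]
{\bf Table 1:} $10^3(\re f-f_a)$ for the amplitudes (\ref{fits}).
\end{center}

The difference is positive in the cone, is below $\epsilon$ for $k^2\ge1.25$,
has its minimum between $k^2=1.8$ and $1.9$, and then tends to zero. So both
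amplitudes obey (\ref{hyp}) for every $q^2\ge1.25$. The conditions are linear
in $f$, and therefore also hold for a linear interpolation to $\sqrt s=40$ GeV.

For the form factors we take $x_0=1.4$, which gives Table 2.

\begin{center}\small
\begin{tabular}{c|ccc|cccc}
&$c_1$&$c_2$&$c_3$&$\beta_+$&$\beta_-$&$p_+$&$p_-$\\ \hline
$P_1$&1.9263&0.8398&0.7790&3.4172&1.3630&0.4542&0.06777\\
$P_2$&2.3021&0.9810&0.8852&3.8416&1.6649&0.4163&0.04775
\end{tabular}\\[2mm]
{\bf Table 2:} Parameters of the lower bound (\ref{minor}).
\end{center}

After division by $P_1$, the right side of (\ref{b1}) reads, term by term,
$1-T_+-T_-+U+E$. After division by $P_2$, that of (\ref{bN}) reads
$1-T_+-T_-+E$. Table 3 lists these terms, rounded so as to weaken the bounds.

\begin{center}\small
\begin{tabular}{c|c|c|cccc|c}
ratio&$|t|$&$P_j$&$T_+$&$T_-$&$U$&$E$&upper bound\\ \hline
&1.25&0.01868&1.066&0.603&0.020&0.121&$-0.52$\\
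$\re W_1/P_1$&1.40&0.01385&1.037&0.688&0.011&0.172&$-0.54$\\
&1.55&0.01047&0.990&0.771&0.006&0.239&$-0.51$\\ \hline
&1.25&0.00938&0.860&0.476&&0.045&$-0.29$\\
$\re W_N/P_2$&1.40&0.00656&0.876&0.565&&0.064&$-0.37$\\
&1.55&0.00470&0.870&0.655&&0.089&$-0.43$
\end{tabular}\\[2mm]
{\bf Table 3:} The bounds (\ref{b1}) and (\ref{bN}) with the parameters (\ref{par}).
\end{center}

The table also controls the intermediate points. Since $\ln P_j$ is convex, each
$\ln T_\pm$ is concave in $x$, and $T_\pm$ is smallest at an end of each of the
two subintervals. Moreover, $U$ decreases and $E$ increases with $x$. Taking the
worse end for every term, we obtain our main result:
\begin{equation}
\boxed{\ \re W_1<-0.42\,P_1,\quad \re W_N<-0.27\,P_2\quad
\mbox{for }1.25\le|t|\le1.55\ {\rm GeV}^2.\ }
\label{main}
\end{equation}
The prescription (\ref{add}) has $W_1=+P_1$ and $W_N=+P_2$. Thus both
electromagnetic amplitudes that interfere with $M_0$ in $A_N$ and $A_{NN}$ are
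reversed throughout the dip.

Cross sections fix only $|f|$, so the margin in (\ref{main}) is important. For
$k^2\ge1.25$ both fits have $|f|+f_a<7.5\times10^{-3}$. With this larger value
of $\epsilon$, the conditions (\ref{hyp}) hold for an arbitrary phase of $f$ at
$k^2\ge1.25$, and for a change of its phase by up to $0.2$ rad in the cone. The
entries $E$ grow by a factor $2.15$, and all the bounds remain negative.
Alternatively, at $|t|=1.4$ one may keep $\epsilon$ and lower $h$ by a quarter.

By (\ref{obs}), the interference of the photon-induced spin amplitudes with the
non-flip hadron amplitude gives, at the dip,
\begin{equation}
A_N^\gamma=\frac{2\alpha\lambda}{q}\,
\frac{\re f\,\re W_1+\im f\,\im W_1}{|f|^2},\qquad
A_{NN}^\gamma=2\alpha\lambda^2\,
\frac{\re f\,\im W_N-\im f\,\re W_N}{|f|^2}.
\label{asym}
\end{equation}
At the zero of $\re f$, therefore, $A_{NN}^\gamma$ is the conventional value
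multiplied by the negative number $\re W_N/P_2$. In $A_N^\gamma$ the term that
changes sign at this zero is multiplied by $\re W_1/P_1$.

The size of the asymmetries depends on the phase of $f$, and we illustrate it
with $f_{45}$. Here $0\le\im f\le6.8\times10^{-3}$. A constant does not
contribute to $C_1$, so we may subtract half of this maximum from $\im f$. The
estimate used in (\ref{e1}) then gives
$|\im W_1|\le0.68\,\Lambda q\times3.4\times10^{-3}$. At $|t|=1.25$, $1.363$ and
$1.55$ one has $10^3f_{45}=2.72+2.15i$, $1.94i$ and $-2.12+1.63i$. Inserting
these values, Table 3 and (\ref{main}) into (\ref{asym}), we get Table 4.

\begin{center}\small
\begin{tabular}{c|ccc}
&$A_N^\gamma(1.25)$&$A_N^\gamma(1.55)$&$A_{NN}^\gamma(1.363)$\\ \hline
prescription (\ref{add})&$+5.3\%$&$-3.5\%$&$-4.9\%$\\
with absorption&$<-2.2\%$&$>+1.1\%$&$>+1.3\%$
\end{tabular}\\[2mm]
{\bf Table 4:} Photon-induced asymmetries at order $\alpha$ for $f_{45}$.
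\end{center}

Both signs in the last column would change under $f\to f^*$, which leaves the
cross section unchanged. In every column the two treatments differ by more than
four percentage points. The absorbed $A_N^\gamma$ is negative before the dip and
positive after it. This is the sequence of signs of the full analyzing power
predicted in \cite{GKS}, whose maximum behind the dip is about $10\%$. Photon
exchange thus reinforces such a pattern, whereas (\ref{add}) makes it oppose it.

We turn to small momentum transfers. Data there are analyzed with (\ref{add}) in
terms of $r_5=m\phi_5^h/(q\im\phi_+^h)$ and $r_2=\phi_2^h/(2\im\phi_+^h)$, where
$\phi_+=(\phi_1+\phi_3)/2$. The terms (\ref{C}) are then counted as hadronic.
At $q=0$ one has $C_N=C_S=\frac12\int dk^2fP_2$, so the fitted $r_2$ contains
\begin{equation}
r_2^\gamma=-\frac{\alpha\kappa^2}{8m^2}\int_0^\infty dk^2\,F_2^2(k^2)\,
\frac{f(k)}{\re f(0)}.
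\label{r2}
\end{equation}
For an exponential cone of slope $B=2a$, Eqs.~(\ref{r2}) and (\ref{gauss}) give
\begin{equation}
\re r_2^\gamma=-\frac{\alpha\kappa^2}{8m^2}L_2(a),\qquad
\re r_5^\gamma=\frac{\alpha\kappa}{2}\,aL_1(a),\qquad
L_j(a)=\int_0^\infty dx\,P_je^{-ax}.
\end{equation}
The second quantity is about $0.0035$, in agreement with \cite{P21}. The first
is absent from \cite{P19}, where absorption is described by a factor equal to
one at $t=0$. Such a factor is appropriate for long-range amplitudes. But
$\phi_2^{em}\propto F_2^2$ has no photon pole. It comes only from overlapping
protons and is absorbed even in the forward direction. The same mechanism is
known for pion exchange \cite{W} and for Regge exchanges \cite{T07}.

To evaluate $L_j=\int d\nu/(a+\beta)$ we use (\ref{minor}) with $x_0=0$ for a
lower bound. For an upper bound we use the quadratic that meets $1/(a+\beta)$ at
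$\beta=0$ and is tangent to it at $\beta=c_1+c_2/c_1$. It lies above this
function for $\beta\ge0$. The result is
\begin{equation}
a+c_1-\frac{c_2}{a+c_2/c_1}\le\frac1{L_j(a)}\le
a+c_1-\frac{c_2}{a+c_1+c_3/c_2},
\label{L}
\end{equation}
where $(c_1,c_2,c_3)=(5.41,\,7.47,\,21.4)$ for $P_1$ and $(6.20,\,8.10,\,22.4)$
for $P_2$. For $B=12.7$, appropriate to $\sqrt s=40$ GeV, we obtain
\begin{equation}
\re r_2^\gamma=-(2.8\pm0.1)\times10^{-4}.
\end{equation}
The quoted range reflects only (\ref{L}).

The measurements of $A_{NN}$ with the RHIC hydrogen jet \cite{HJET} gave
$10^3\re r_2=-3.65\pm0.28$ at $\sqrt s=13.76$ GeV and $-2.15\pm0.20$ at
$21.92$ GeV, with $B=11.2$ and $11.6$. At both energies
$\re r_2^\gamma\simeq-3.0\times10^{-4}$. The hadronic values are therefore
$-3.35$ and $-1.85$, which are shifts of $1.1$ and $1.5$ standard deviations.

The term (\ref{r2}) is nearly real, changes sign between $pp$ and $p\bar p$
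scattering, and depends on energy only through the shape of the cone. These are
the properties of the double-flip odderon, which Leader and Trueman proposed to
seek in $A_{NN}$ \cite{LT}. It is a calculable background to such a search.

Finally, a Gaussian profile with $h=0.66$ and $a=6.35$
($\sigma_{tot}\simeq41$ mb) gives
\[
\int d^2b\,D_1G=2haL_1(a)-\tfrac12h^2aL_1(a/2)=0.57\pm0.03,
\]
again with the range from (\ref{L}). Hence $\Sigma^\gamma\simeq0.02$ mb\,GeV at
HERA-N energy. The prescription (\ref{add}) overestimates this moment by about
one third.

\section{Conclusion}

Coulomb-hadron interference produces spin effects at the percent level or above
at the deep minimum near $\sqrt s=40$ GeV, as expected in \cite{GKS}. A common
Coulomb phase, however, gives their sign incorrectly. For every non-flip
amplitude that obeys (\ref{hyp}) with the parameters (\ref{par}), absorption
reverses the single-flip and double-flip photon amplitudes according to
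(\ref{main}). The same absorption shifts $r_2$ by (\ref{r2}) and is required by
the sum rule (\ref{sum}).

These results rest on the additive eikonal (\ref{eik}), which omits inelastic
intermediate states, and the numbers use dipole form factors. The bounds at the
dip are one-sided and are not claimed to be sharp. We have not predicted the
hadron spin-flip amplitudes, and so we do not revise the model predictions of
\cite{GKS} near $|t|=4$ GeV$^2$. To extract those amplitudes from data at the
dip, the one-photon terms in (\ref{add}) should be replaced by (\ref{conv}),
which needs no new parameters.

\begin{thebibliography}{99}
\bibitem{BGL} N.H. Buttimore, E. Gotsman, E. Leader, Phys. Rev. D 18 (1978) 694.
\bibitem{BKLST} N.H. Buttimore, B.Z. Kopeliovich, E. Leader, J. Soffer,
T.L. Trueman, Phys. Rev. D 59 (1999) 114010.
\bibitem{GKS} S.V. Goloskokov, S.P. Kuleshov, O.V. Selyugin, hep-ph/9611252.
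\bibitem{BS} C. Bourrely, J. Soffer, Lett. Nuovo Cim. 19 (1977).
\bibitem{NSS} S.B. Nurushev, O.V. Selyugin, M.N. Strikhanov, hep-ph/0101238.
\bibitem{HEGS} O.V. Selyugin, arXiv:1609.08847; arXiv:2407.01311.
\bibitem{KK} B.Z. Kopeliovich, M. Krelina, arXiv:1910.04799.
\bibitem{P21} A.A. Poblaguev, arXiv:2111.01696.
\bibitem{P25} A.A. Poblaguev, arXiv:2505.13735; see also arXiv:2611.04024.
\bibitem{P19} A.A. Poblaguev, arXiv:1910.02563, Eqs. (51)--(53).
\bibitem{P26} A.A. Poblaguev, arXiv:2602.08946.
\bibitem{FGPPS} D.A. Fagundes, G. Pancheri, A. Grau, S. Pacetti,
Y.N. Srivastava, arXiv:1306.0452.
\bibitem{W} P.K. Williams, Phys. Rev. D 1 (1970) 1312.
\bibitem{T07} T.L. Trueman, Phys. Rev. D 77 (2008) 054005.
\bibitem{HJET} A.A. Poblaguev et al., Phys. Rev. Lett. 123 (2019) 162001.
\bibitem{LT} E. Leader, T.L. Trueman, hep-ph/9908221.
\end{thebibliography}
\end{document}
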